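# The order type of a well-ordered multiple context-free language is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lexicographic order turns every language into a linear ordering. The ordinals obtained in this way from context-free languages are known to be those below $\omega^{\omega^\omega}$. An algorithm that finds the ordinal of a given grammar has been available only for prefix grammars and for ordinals below $\omega^2$.

Multiple context-free grammars extend context-free grammars by letting each nonterminal generate a tuple of words. They define a strictly larger class of languages.

In this paper we show that it is decidable whether such a grammar generates a scattered, or a well-ordered, language. In the scattered case the rank is less than $\omega^\omega$ and is computable. In the well-ordered case the Cantor normal form of the order type is computable. In particular, the isomorphism problem of context-free ordinals is decidable.

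## 1. Introduction

A linear order on an alphabet $\Sigma$ induces the lexicographic order on $\Sigma^*$, so each language $L\subseteq\Sigma^*$ has an order type $o(L)$. Every countable order type arises in this way. Grammars thus serve as finite descriptions of infinite orderings, and each class of grammars raises two questions: which order types does it describe, and can the order type be computed from the grammar?

Much is known about the first question. Scattered regular languages have finite Hausdorff rank [10]. Bloom and Ésik [1, 2] proved that the deterministic context-free ordinals are those below $\omega^{\omega^\omega}$, and that scattered deterministic context-free languages have rank below $\omega^\omega$. Ésik and Iván [6] removed the assumption of determinism. For one-counter languages, Iván [11] lowered the bound on the rank to $\omega^2$, as Kuske [13] had conjectured. Braud and Carayol [3] gave bounds for the orderings in the pushdown hierarchy.

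Less is known about the second question. Isomorphism is decidable for regular orderings [18] and undecidable for context-free ones [4]. It is decidable whether a context-free language is scattered or well-ordered [5], but that test does not say which ordinal a well-ordered language represents. Gelle and Iván computed the order type in three cases:

- for well-ordered languages given by prefix grammars, where every nonterminal generates a prefix-free language [7];
- for well-ordered context-free languages of type below $\omega^2$ [8];
- for scattered context-free languages of rank at most one [9].

To our knowledge, the problem has remained open for arbitrary well-ordered context-free languages. The difficulty is that different derivations may produce the same word, or words in the prefix relation. Order types then fail to compose: for $b<a$, both $a^*$ and $a^*b$ have type $\omega$, but $a^*\cdot a^*$ has type $\omega$ while $a^*b\cdot a^*$ has type $\omega^2$.

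In this paper we solve the problem, and we do so for the larger class of *multiple context-free* languages [16]. This class contains the tree-adjoining languages, as well as languages such as $\{a^nb^nc^n:n\ge0\}$ and $\{www:w\in\Sigma^*\}$. We also extend the rank bound of [6] and the decidability results of [5] to this class. The computability of the rank and of the ordinal is new already for context-free grammars. As a by-product, the exact rank of a scattered one-counter language is computable, which was asked at the end of [11].

Our starting point is the method of [11]. There, a finite amount of extra information makes every cycle of a transducer usable in a successful run. In a scattered language, cycles that can be repeated at will must output powers of one primitive word, an argument that appears for context-free grammars in [5, 6]. An induction over the components then bounds the rank.

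We replace cycles by pieces of derivation trees, and primitive words by a single period $D$ that serves the whole grammar. A violation of this period can be seen locally in a derivation tree. This lets us describe the rank exactly, rather than only bound it.

## 2. Notation

We refer to [15] for linear orderings and to [16] for multiple context-free grammars.

### 2.1. Linear orderings

All orderings are countable. An ordering is *scattered* if the rationals do not embed into it. We write $\omega$, $-\omega$ and $\zeta$ for the order types of the nonnegative integers, the negative integers and all the integers.

We use the variant of the Hausdorff rank from [6, 11]. The class $H_0$ consists of the finite orderings. For $\alpha>0$, the class $H_\alpha$ consists of the finite sums of $\zeta$-indexed sums of members of $\bigcup_{\gamma<\alpha}H_\gamma$. These classes increase with $\alpha$ and are closed under finite sums and suborderings. By Hausdorff's theorem, an ordering is scattered if and only if it belongs to some $H_\alpha$. The least such $\alpha$ is its *rank*.

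The ordinal $\omega^\alpha$ has rank $\alpha$. Hence, for $\alpha>0$, an ordinal has rank less than $\alpha$ exactly when it is less than $\omega^\alpha$. Algorithms represent ordinals in Cantor normal form.

### 2.2. Formal languages

Alphabets are finite and linearly ordered. In the lexicographic order, $u<v$ if $u$ is a proper prefix of $v$, or if $u$ has the smaller letter at the first place where the two differ. The same rule applies to $\omega$-words.

We write $\mathrm{Pref}(L)$ for the set of finite prefixes of members of $L$, and $u^{-1}L$ for $\{v:uv\in L\}$. An *extension* of $u$ is a word having $u$ as a prefix. An *antichain* is a set of words none of which is a proper prefix of another. A language that is an antichain is also called *prefix-free*. A *ray* of $L$ is an $\omega$-word whose finite prefixes all belong to $\mathrm{Pref}(L)$.

### 2.3. Multiple context-free grammars

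A *multiple context-free grammar* (MCFG) has finitely many nonterminals $A$, each with a dimension $d(A)\ge1$. It has a start symbol of dimension $1$ and finitely many rules
$$A(\beta_1,\dots,\beta_{d(A)})\leftarrow B_1(\bar x_1),\dots,B_n(\bar x_n).$$
Here $\bar x_i$ is a tuple of $d(B_i)$ variables, and all these variables are distinct. The $\beta_i$ are words over the letters and the variables, and each variable occurs at most once in $\beta_1\cdots\beta_{d(A)}$.

If each $B_i$ generates a tuple of words, then $A$ generates the result of substituting these tuples into $(\beta_1,\dots,\beta_{d(A)})$. The words generated by the start symbol form $L(G)$. Context-free grammars are the case where all dimensions are $1$.

We assume the following normal form, which can be obtained effectively.

- Every variable of a rule occurs in its left side [16].
- The variables of each $\bar x_i$ occur there in their given order. To achieve this, index each nonterminal by the order in which its components are used.
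- Letters occur only in rules of the form $A(a)\leftarrow$.

A *derivation tree* is a finite tree labelled by matching rules, with the start symbol at the root. Its *yield* is the word it generates. The nodes labelled by rules $A(a)\leftarrow$ are its *positions*. They correspond bijectively to the letter occurrences of the yield, and we order them accordingly. By the normal form, the components generated at any node appear in the yield as disjoint factors, in their given order.

**Proposition 1** ([16]). *Multiple context-free languages have the following properties.*

1. *They are effectively closed under rational transductions. These include morphisms, intersection with regular languages and taking prefixes.*
2. *Their Parikh images are effectively semilinear. Thus emptiness, finiteness and inclusion in a regular language are decidable.*
3. *Each infinite one contains a set $\{u_0v_1^nu_1\cdots v_l^nu_l:n\ge0\}$ with $v_1\cdots v_l$ nonempty.*

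### 2.4. Definable sets and semilinear sets

The order of positions is definable in monadic second-order (MSO) logic over derivation trees. Indeed, a bottom-up automaton can track the components containing two marked positions, and their order once they are in the same component.

**Proposition 2.** *Let $\varphi(V_1,\dots,V_n)$ be an MSO formula whose free variables range over sets of positions. For each derivation tree and each tuple satisfying $\varphi$, colour every letter of the yield by the sets $V_i$ that contain its position. The resulting coloured words form an effectively multiple context-free language.*

*Proof.* The coloured trees satisfying $\varphi$ are recognized by a computable finite tree automaton [17]. Add its states to the nonterminals, and let the rules $A(a)\leftarrow$ produce coloured letters. ∎

Call $X\subseteq\mathbb N^2$ *vertically infinite* if, for some $a$, there are infinitely many $b$ with $(a,b)\in X$. This property is decidable for semilinear sets. It holds exactly when one of the linear sets forming $X$ has a period $(0,c)$ with $c>0$.

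## 3. Some order-theoretic properties of prefix-free languages

In this section $L$ is a nonempty prefix-free language. We use a form of the Cantor–Bendixson derivative. Its connection with the Hausdorff rank is classical (compare [3, 12]), but we include proofs of the exact statements we need.

**Definition 1.** Let $T_0(L)=\mathrm{Pref}(L)$. Let $T_{\alpha+1}(L)$ be the set of words having an infinite antichain of extensions in $T_\alpha(L)$. At limit ordinals, take the intersection. We write $T_\alpha$ when $L$ is understood.

These sets are prefix-closed and decreasing, and $T_\alpha(u^{-1}L)=u^{-1}T_\alpha(L)$. Since the alphabet is finite, for $\alpha>0$ every word of $T_\alpha$ has a one-letter extension in $T_\alpha$. In particular, $T_\alpha$ then contains no word of $L$.

Fix $\alpha>0$. A *side word* is a prefix-minimal word $v$ of $\mathrm{Pref}(L)\setminus T_\alpha$, and its *cone* is the interval $L\cap v\Sigma^*$. The ordering $L$ is the sum of these cones, taken in the lexicographic order of the side words.

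**Proposition 3.** *We have $L\in H_\alpha$ if and only if $T_{\alpha+1}=\emptyset$. Hence $L$ is scattered if and only if some $T_\alpha$ is empty. In that case, for $u\in\mathrm{Pref}(L)$, the rank of $u^{-1}L$ is the largest $\alpha$ with $u\in T_\alpha$.*

*Proof.* We prove the first statement by induction on $\alpha$, and the others follow from it. For $\alpha=0$, both conditions say that $L$ is finite. Let $\alpha>0$.

Suppose that $T_{\alpha+1}=\emptyset$. Then $T_\alpha$ has no infinite antichain, so it is a union of finitely many chains. The side words branch off these chains, so their order type is a finite sum of the types $\omega$, $-\omega$ and $1$. Each side word $v$ satisfies $T_{\gamma+1}(v^{-1}L)=\emptyset$ for some $\gamma<\alpha$, and its cone is in $H_\gamma$ by induction. Thus $L\in H_\alpha$.

Suppose that $T_{\alpha+1}\ne\emptyset$. An infinite antichain in $T_\alpha$ gives infinitely many disjoint intervals of $L$. By induction, none of them is in $H_\gamma$ for any $\gamma<\alpha$. Assume that $L\in H_\alpha$, and write $L$ as a finite sum of $\zeta$-indexed sums accordingly. An interval that meets infinitely many summands contains a tail of one of these sums, so only finitely many of our disjoint intervals can do so. Any other one belongs to some $H_\gamma$ with $\gamma<\alpha$, a contradiction. ∎

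**Proposition 4.** *Let $L$ be well-ordered of rank $\alpha>0$. Then $T_\alpha=\mathrm{Pref}(\{x_1,\dots,x_m\})$ for finitely many rays $x_1<\dots<x_m$. The language $L'=\{z\in L:z>x_m\}$ has rank less than $\alpha$, and*
$$o(L)=\omega^\alpha\cdot m+o(L').$$

*Proof.* The set $T_\alpha$ is nonempty and has neither a maximal word nor an infinite antichain. This gives the rays. Every cone has rank less than $\alpha$, and so has type less than $\omega^\alpha$.

Since $L$ is well-ordered, only finitely many side words branch off to the right of each ray. Hence $L'$ is a finite sum of cones, and its rank is less than $\alpha$.

Let $I_i$ be the set of words of $L$ between $x_{i-1}$ and $x_i$, with no lower bound for $i=1$. Each cone in $I_i$ branches off to the right of $x_{i-1}$ or to the left of $x_i$. So every proper initial segment of $I_i$ meets only finitely many cones, and $o(I_i)\le\omega^\alpha$.

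On the other hand, $L\cap v\Sigma^*\subseteq I_i$ for every sufficiently long prefix $v$ of $x_i$. As $v\in T_\alpha$, this set has rank $\alpha$. Thus $o(I_i)=\omega^\alpha$, and $L=I_1+\dots+I_m+L'$. ∎

## 4. The main result

**Theorem 1.** *Let $G$ be a multiple context-free grammar over an ordered alphabet.*

1. *It is decidable whether $L(G)$ is scattered, and whether it is well-ordered.*
2. *If $L(G)$ is scattered, then its rank is less than $\omega^\omega$ and is computable from $G$.*
3. *If $L(G)$ is well-ordered, then its order type is less than $\omega^{\omega^\omega}$ and is computable from $G$.*

Every ordinal below $\omega^{\omega^\omega}$ is context-free [1], so the theorem has the following consequence.

**Corollary 1.** *Multiple context-free and context-free languages define the same ordinals. It is decidable whether two well-ordered languages, given by grammars of either kind, are isomorphic.*

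It suffices to prove the theorem for nonempty prefix-free languages. Emptiness is decidable, and appending a new least letter to every word makes a language prefix-free without changing its order type. From now on, $L=L(G)$ is nonempty and prefix-free.

The proof proceeds as follows.

- We classify pieces of derivation trees into finitely many types, so that pieces of the same type can always be exchanged. From the types we obtain the period $D$.
- A piece that can be made arbitrarily long, followed by a violation of the period, is a *stage* of level $0$. A piece that can be made to contain arbitrarily many stages of level $k-1$ is a stage of level $k$.
- We show that the sets $T_\alpha$, for $\alpha<\omega^\omega$, are described exactly by sequences of stages. A stage of level $k$ contributes $\omega^k$.
- Since there are finitely many types, either the levels are bounded or $L$ is not scattered. All these notions are effective, and this gives the algorithms.

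## 5. Pieces of derivation trees – finding a common period

A *piece* of a derivation tree is either the subtree at a node $v$, or that subtree with the subtree at a proper descendant $v'$ removed. We call $v$ the *top* and $v'$ the *hole*. We regard pieces as sets of nodes. In particular, a single position is a piece.

Let $A$ be the nonterminal at the top. A piece without a hole generates a tuple of $d(A)$ words, which we call its *strands*.

If there is a hole, with nonterminal $B$, put variables $x_1,\dots,x_{d(B)}$ at the hole. The piece then generates a $d(A)$-tuple in which each of these variables occurs once, in the given order. Cutting the components at the variables leaves $d(A)+d(B)$ possibly empty words, and these are the strands.

In both cases we number the strands from left to right. We also view a strand as the set of positions spelling it, which is an interval of positions of the tree.

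The *type* of a piece records:

- the nonterminal at the top, and the one at the hole if there is a hole;
- the generated tuple with all letters erased;
- which strands are nonempty.

There are finitely many types. The type of a piece and membership in its $j$-th strand are MSO-definable, again by a bottom-up automaton.

**Proposition 5.** *Let $Z$ be a piece of a derivation tree, with strands $s_1,\dots,s_n$, and write the yield accordingly as $w_0s_1w_1\cdots s_nw_n$. Let $Z'$ be a piece of the same type from any derivation tree, with strands $s'_1,\dots,s'_n$. Replacing $Z$ by $Z'$ gives a derivation tree with yield $w_0s'_1w_1\cdots s'_nw_n$. Moreover:*

1. *The positions outside $Z$ keep their order, and consecutive ones remain consecutive. Those preceding all positions of $Z$ precede all positions of $Z'$.*
2. *Pieces disjoint from $Z$, and pieces contained in $Z'$, keep their types and strands.*
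3. *A piece containing $Z$ keeps its type. If its $j$-th strand contains a nonempty strand $s_i$, then it contains $s_i'$ after the replacement.*

*Proof.* The nonterminals at the top and at the hole agree, so the result is a derivation tree. Rules act by substitution. Thus the way the strands are interleaved with the remaining positions depends on $Z$ only through its tuple with the letters erased. This gives the formula for the yield, and the same argument applies inside a piece containing $Z$.

Items 1 and 3 follow because $s_i$ is empty exactly when $s'_i$ is. Item 2 holds because the type and the strands of a piece do not depend on the surrounding tree. ∎

The next proposition is a standard decomposition by lowest common ancestors. Let $r$ be the maximal number of children of a node.

**Proposition 6.** *Let $Y$ be the union of $n$ disjoint pieces of a derivation tree. There is a set $X$ of at most $n$ nodes, none of them a position, such that removing $X\cup Y$ leaves at most $(r+1)n+1$ connected components, each of which is a piece.*

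*Proof.* Let $X$ consist of the nodes outside $Y$ that are lowest common ancestors of the tops of two of the given pieces. There are at most $n$ such nodes, and each has at least two children.

Let $C$ be a component. Call a node an *exit* of $C$ if it is outside $C$ and its parent is in $C$. An exit belongs to $X$ or is one of the given tops, so its subtree contains one of these tops. If $C$ had two exits, their lowest common ancestor would lie in $C$. It would also be the lowest common ancestor of two tops, and so would lie in $X\cup Y$, which is impossible. Hence $C$ has at most one exit and is a piece.

Finally, the top of a component is the root, a child of a node of $X$, or the hole of a given piece. This gives the bound. ∎

**Definition 2.** A pair $(\tau,j)$ is *$0$-active* if there are words $s_1,\dots,s_{j-1}$ such that the pieces of type $\tau$ whose first $j-1$ strands are these words have infinitely many different $j$-th strands.

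**Proposition 7.** *The set of $0$-active pairs is computable. One can also compute an integer $D\ge1$ with the following property. For each $0$-active pair $(\tau,j)$ there are words $p,w$, with $w$ nonempty and $|w|$ dividing $D$, and pieces $Z_1,Z_2,\dots$ of type $\tau$, such that all $Z_n$ have the same first $j-1$ strands and the $j$-th strand of $Z_n$ begins with $pw^n$.*

*Proof.* Consider the pairs $(|s_1\cdots s_{j-1}|,|s_j|)$ over all pieces of type $\tau$. By Propositions 1 and 2, they form an effectively semilinear set. There are finitely many tuples of words of each total length, so $(\tau,j)$ is $0$-active exactly when this set is vertically infinite.

For fixed $s_1,\dots,s_{j-1}$, the same propositions show that the set $K$ of possible $j$-th strands is effectively multiple context-free. If $K$ is infinite, then Proposition 1(3) gives words $p$ and $w\ne\varepsilon$ with $pw^*\subseteq\mathrm{Pref}(K)$. For given $p$ and $w$ this inclusion is decidable, since it holds exactly when $pw^*\cap\mathrm{Pref}(K)$ is infinite.

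So for each $0$-active pair we can find suitable $s_1,\dots,s_{j-1},p,w$ by search. Let $D$ be the product of the lengths of the words $w$ found. ∎

Fix this $D$. A *defect* of a finite or infinite word is a place $i>D$ at which the letter differs from the letter at place $i-D$. We will use the following observation:

> If $|v|\ge D$ and $a\ne b$ are letters, then at least one of $va$ and $vb$ ends with a defect.

## 6. Stages and plans – measuring the rank

We now define stages and active pairs by simultaneous induction on the level.

**Definition 3.** Let $Z$ be a piece of type $\tau$ in a derivation tree.

- A *stage of level $0$* is a triple $(Z,j,E)$, where $(\tau,j)$ is $0$-active and $E$ is a set of $D+1$ consecutive positions. We require that $E$ is disjoint from $Z$, lies after the $j$-th strand of $Z$, and has different letters at its first and last positions. The *support* of the stage is $Z\cup E$. Its *window* is the interval from the first position of $Z$ to the last position of $E$.
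- For $k\ge1$, a *stage of level $k$* is a pair $(Z,j)$ such that $(\tau,j)$ is $k$-active. Its support is $Z$. Its window is the interval from the first position of $Z$ to the last position of the $j$-th strand.
- A *plan* is a finite sequence of stages of one derivation tree, with pairwise disjoint supports, in which each window ends before the next one begins.
- For $k\ge1$, a pair $(\tau,j)$ is *$k$-active* if, for every $n$, there is a derivation tree with a piece $Z$ of type $\tau$ and a plan of $n$ stages of level $k-1$, whose supports lie in $Z$ and whose windows lie in the $j$-th strand of $Z$.

If $(\tau,j)$ is active at any level, then the $j$-th strand is nonempty in pieces of type $\tau$, so windows are well defined. A support may have positions after its window, but it has none before it.

By Proposition 5, replacing a piece by one of the same type preserves all stages whose supports avoid it, together with the order of their windows. Also, a plan whose supports lie in a piece, and whose windows lie in one strand of that piece, remains a plan when the piece is moved to another tree.

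As an example, take Kuske's language $\bigcup_n c^n(b^*a)^n$ from [13] and append $d^n$. The result is not context-free. Apart from the normal form and the end marker, it is generated by the rules
$$S(xy)\leftarrow A(x,y),\qquad A(cxz,\,yd)\leftarrow A(x,y),B(z),\qquad A(\varepsilon,\varepsilon)\leftarrow,$$
where $B$ generates $b^*a$ by $B(bz)\leftarrow B(z)$ and $B(a)\leftarrow$. Here we can take $D=1$. A block $bba$ carries a stage of level $0$: the piece produces the first $b$, and $E$ spells $ba$. A piece made of $n$ recursive $A$-rules has $n$ blocks in its second strand, so it is a stage of level $1$.

Let $\kappa=(k_1,\dots,k_m)$ be a sequence of levels. We say that a word $u$ *admits* $\kappa$ if some derivation tree has a yield beginning with $u$ and a plan with these levels, all of whose windows lie after the first $|u|$ positions. Thus $u$ admits the empty sequence exactly when $u\in\mathrm{Pref}(L)$.

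We write $(k,\kappa)$ for $\kappa$ preceded by $k$, and $(k^{[n]},\kappa)$ for $\kappa$ preceded by $n$ copies of $k$.

**Proposition 8.** *Let $u$ be a word and $\kappa$ a sequence of levels.*

1. *If $u$ admits $(0,\kappa)$, then $u$ has an infinite antichain of extensions admitting $\kappa$.*
2. *If $k\ge1$ and $u$ admits $(k,\kappa)$, then $u$ admits $((k-1)^{[n]},\kappa)$ for every $n$.*

*Proof.* (1) Let $(Z,j,E)$ be the first stage of a witnessing plan. Replace $Z$ by the pieces $Z_n$ of Proposition 7. The word $y$ preceding the $j$-th strand in the new yield does not depend on $n$, and it extends $u$. The positions of $E$ remain consecutive, and the later stages are preserved.

Let $y_n$ be the prefix of the new yield that ends with $E$. Then $y_n$ admits $\kappa$ and begins with $ypw^n$.

The $\omega$-word $x=ypw^\omega$ has period $D$ after its prefix $yp$. The set $E$ lies entirely after this prefix and violates the period. Hence $y_n$ is not a prefix of $x$. So the words $y_n$ leave $x$, at places that tend to infinity with $n$. Words leaving $x$ at different places are prefix-incomparable, so infinitely many of the $y_n$ form an antichain.

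(2) Let $(Z,j)$ be the first stage. Replace $Z$ by a piece of the same type containing a plan of $n$ stages of level $k-1$, with windows in its $j$-th strand. This strand lies after $u$ and before the windows of the later stages. The new supports lie in the new piece, so they avoid the later supports. Together these stages form the required plan. ∎

The converse direction is where we use that there are only finitely many types.

**Proposition 9.** *Let $u$ be a word and $\kappa$ a sequence of levels.*

1. *If $u$ has arbitrarily long extensions that end with a defect and admit $\kappa$, then $u$ admits $(0,\kappa)$.*
2. *If $k\ge1$ and $u$ admits $((k-1)^{[n]},\kappa)$ for every $n$, then $u$ admits $(k,\kappa)$.*

*Proof.* In this proof, *bounded* means bounded in terms of $G$, $D$, $u$ and $\kappa$ only.

(1) Let $z$ be a long extension as in the statement. Take a derivation tree and a plan $P$ witnessing that $z$ admits $\kappa$. Let $E$ be the last $D+1$ positions of the prefix $z$. Let $M$ be the set of positions after the prefix $u$ and before $E$.

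Let $Y$ consist of the first $|u|$ positions, the set $E$, and the supports of $P$. This is a union of a bounded number of disjoint pieces. It is disjoint from $M$, because the supports of $P$ have no position within $z$.

By Proposition 6, the set $M$ is covered by a bounded number of pieces disjoint from $Y$. Choose one of them, $Z_z$, containing as many positions of $M$ as possible. This number tends to infinity with $|z|$. Strands are intervals, so each nonempty strand of $Z_z$ lies either in $M$ or after $E$.

Pass to a sequence of words $z$, of increasing length, for which all $Z_z$ have the same type $\tau$. Let $j$ be the least index such that the $j$-th strands have unbounded length along this sequence. Passing to a further subsequence, we may assume that the first $j-1$ strands are constant and that the length of the $j$-th tends to infinity. Thus $(\tau,j)$ is $0$-active.

For long $z$, the first $j-1$ strands cannot account for all the positions of $Z_z$ in $M$. Hence the $j$-th strand lies before $E$, and $(Z_z,j,E)$ is a stage of level $0$. Its support avoids the supports of $P$. Its window lies after $u$ and ends at the last position of $z$. Putting it in front of $P$ proves the claim.

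(2) For each $n$, take a witnessing derivation tree and plan. The plan consists of $n$ *early* stages of level $k-1$, followed by a plan $P$ with levels $\kappa$.

Let $Y$ consist of the first $|u|$ positions and the supports of $P$, and apply Proposition 6 to obtain $X$ and the components. The strands of the components and of the pieces forming $Y$ partition all positions into a bounded number of intervals.

Discard an early stage if its piece meets $X$, or if its window is not contained in one of these intervals. The early supports are pairwise disjoint, and so are the early windows. Hence only a bounded number of stages is discarded.

Consider a remaining early stage. Its piece is connected and avoids $X\cup Y$, so it lies in one component. Its window begins with a position of that component, so it lies in a strand of the component. If the stage has level $0$, then its set $E$ is part of the window. Thus in every case the whole support lies in the component.

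There are boundedly many strands in all. So we can choose a component $Z_n$ and an index $j_n$ such that the number of early stages supported in $Z_n$, with windows in its $j_n$-th strand, tends to infinity with $n$.

Some pair $(\tau,j)$ occurs infinitely often as the type of $Z_n$ together with $j_n$. By Definition 3, this pair is $k$-active. Take a large $n$ for which it occurs. Then $(Z_n,j)$ is a stage of level $k$, its support avoids the supports of $P$, and its window begins after $u$.

It remains to locate the end of this window when $P$ is nonempty. The $j$-th strand of $Z_n$ is an interval containing an early window. The first position of the first window of $P$ comes after that early window and does not belong to $Z_n$. So the strand ends before this position, and $(Z_n,j)$ followed by $P$ is the required plan. ∎

**Corollary 2.** *Let $\alpha=\omega^{k_m}+\dots+\omega^{k_1}$, where $m\ge0$ and $k_1\le\dots\le k_m<\omega$. Then $u\in T_\alpha$ if and only if $u$ admits $(k_1,\dots,k_m)$.*

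*Proof.* We use induction on $\alpha$. The case $\alpha=0$ is clear. Otherwise write $\alpha=\beta+\omega^{k_1}$ and $\kappa=(k_2,\dots,k_m)$. By induction, $T_\beta$ is the set of words admitting $\kappa$.

**Case 1:** $k_1=0$. If $u$ admits $(0,\kappa)$, then $u\in T_{\beta+1}$ by Proposition 8(1).

Conversely, suppose that $u$ has an infinite antichain of extensions in $T_\beta$. Then there are arbitrarily long extensions $v$ of $u$ with $va,vb\in T_\beta$ for two distinct letters $a,b$. When $|v|\ge D$, one of these two words ends with a defect. So Proposition 9(1) applies.

**Case 2:** $k_1\ge1$. Then $T_\alpha$ is the intersection of the sets $T_{\beta+\omega^{k_1-1}\cdot n}$ over all $n$. By induction, $u\in T_\alpha$ if and only if $u$ admits $((k_1-1)^{[n]},\kappa)$ for every $n$. By Propositions 8(2) and 9(2), this holds if and only if $u$ admits $(k_1,\kappa)$. ∎

## 7. Finitely many levels – the algorithms

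Let $\mathcal A_k$ be the set of $k$-active pairs. Let $N$ be the number of all pairs consisting of a type and the index of one of its strands.

**Proposition 10.** *The set $\mathcal A_k$ is computable from $G$ and $k$. For each $\alpha<\omega^\omega$, an MCFG for $T_\alpha$ is computable from $G$ and $\alpha$.*

*Proof.* Proposition 7 gives $\mathcal A_0$. Suppose that $\mathcal A_{k-1}$ is known. A plan of any length, all of whose stages have level $k-1$, can be encoded by three sets:

- the union $U$ of its pieces;
- the set $V$ of their tops;
- the set $W$ of the last positions of its windows.

The piece with top $v$ consists of those nodes of $U$ whose nearest ancestor in $V$, possibly the node itself, is $v$. Its window ends at the first element of $W$ that is not before its first position. At level $0$, the set $E$ consists of the last $D+1$ positions of the window.

With this encoding, the conditions of Definition 3 are MSO-expressible. So there is a formula $\varphi(W)$ saying that $W$ comes from such a plan, supported in a piece of type $\tau$ and with windows in its $j$-th strand. The pair $(\tau,j)$ is $k$-active exactly when $|W|$ is unbounded over the models of $\varphi$. This is decidable by Propositions 1 and 2.

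For a fixed sequence $\kappa$, there is likewise a formula saying that a set of positions is an initial segment followed by a plan with levels $\kappa$. Apply Proposition 2 and erase the letters outside this segment. By Corollary 2, this gives a grammar for $T_\alpha$. ∎

**Proposition 11.** *Let $K=N+1$. Then $L$ is scattered if and only if $\mathcal A_K=\emptyset$. In that case, the rank of $L$ is less than $\omega^K$ and is computable.*

*Proof.* We first show that $\mathcal A_2\subseteq\mathcal A_1$. Let $(\tau,j)\in\mathcal A_2$. Take a piece $Z$ of type $\tau$ containing a stage $(Z',j')$ of level $1$ whose window lies in the $j$-th strand of $Z$. Replace $Z'$ by a piece of its type having $n$ stages of level $0$ in its $j'$-th strand. By Proposition 5(3), the enclosing piece still has type $\tau$, and these windows lie in its $j$-th strand. As $n$ is arbitrary, $(\tau,j)\in\mathcal A_1$.

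For $k\ge1$, the set $\mathcal A_{k+1}$ is obtained from $\mathcal A_k$ by a monotone operation that does not depend on $k$. Hence $\mathcal A_1\supseteq\mathcal A_2\supseteq\cdots$, and $\mathcal A_K=\mathcal A_{K+1}$.

Suppose that $\mathcal A_K=\emptyset$. Then no word admits $(K)$, so $T_{\omega^K}=\emptyset$ by Corollary 2. By Proposition 3, $L$ is scattered and its rank is less than $\omega^K$. The rank is the unique $\alpha$ with $T_\alpha\ne\emptyset$ and $T_{\alpha+1}=\emptyset$. We find it by enumerating the ordinals below $\omega^K$ and using Proposition 10.

Suppose that $\mathcal A_K\ne\emptyset$. Then the set $U$ of words admitting $(K)$ contains the empty word. Let $u\in U$. We obtain in turn that $u$ admits:

- $(K+1)$, since $\mathcal A_K=\mathcal A_{K+1}$;
- $(K,K)$, by Proposition 8(2);
- $(1,K)$, since $\mathcal A_K\subseteq\mathcal A_1$;
- $(0,K)$, by Proposition 8(2).

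By Proposition 8(1), $u$ has an infinite antichain of extensions in $U$. Transfinite induction now gives $U\subseteq T_\alpha$ for every ordinal $\alpha$. So $L$ is not scattered, by Proposition 3. ∎

The next statement is our counterpart of the periodicity of cycles in [5, 11].

**Corollary 3.** *If $L$ is scattered, then every ray of $L$ has only finitely many defects. In particular, every ray is ultimately periodic.*

*Proof.* The rank of $u^{-1}L$ does not increase as $u$ runs through the prefixes of a ray. So it has a constant value $\beta<\omega^\omega$ from some prefix $u$ on. If the ray had infinitely many defects, then $u$ would have arbitrarily long extensions in $T_\beta$ ending with a defect. Proposition 9(1) and Corollary 2 would give $u\in T_{\beta+1}$, a contradiction. ∎

**Proposition 12.** *It is decidable whether $L$ is well-ordered.*

*Proof.* Well-orderings are scattered, so by Propositions 10 and 11 we may assume that $L$ is scattered. Call a pair of words $(y,z)$ *rising* if $|y|\ge D$ and there is a letter $b$ such that:

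- $yzb\in\mathrm{Pref}(L)$;
- $yz$ has no defect after $y$;
- $b$ is larger than the letter $D$ places before it in $yzb$.

We claim that $L$ fails to be well-ordered exactly when some $y$ forms rising pairs with infinitely many words $z$.

Given such a $y$, let $x$ be the $\omega$-word that extends $y$ with no further defects. All the words $yz$ are prefixes of $x$, and each $yzb$ leaves $x$ by a larger letter. Extend each $yzb$ to a word of $L$. Ordered by the length of $z$, these words form an infinite descending chain.

Conversely, take an infinite descending chain in $L$. By König's lemma, some subsequence shares longer and longer prefixes with a ray $x$. Since $L$ is prefix-free, none of its members is a prefix of $x$, and we may assume that they leave $x$ at strictly increasing places. Each must leave by a larger letter, since otherwise it would be smaller than the next member. By Corollary 3, we can take for $y$ any prefix of $x$ of length at least $D$ that contains all its defects. This proves the claim.

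By Propositions 1 and 2, the set of pairs $(|y|,|z|)$ with $(y,z)$ rising is effectively semilinear. The condition in the claim says that this set is vertically infinite, which is decidable. ∎

*Proof of Theorem 1.* Items 1 and 2 follow from Propositions 10–12. The bound in item 3 follows from the bound on the rank.

To compute the order type of a well-ordered $L$, first compute its rank $\alpha$. If $\alpha=0$, then $L$ is finite and we count its words. The Parikh image bounds their length, and membership is decidable.

If $\alpha>0$, let $x_1<\dots<x_m$ be the rays of Proposition 4. They are ultimately periodic by Corollary 3. To find them, enumerate the finite sets $F$ of ultimately periodic words, and test whether $T_\alpha\subseteq\mathrm{Pref}(F)$ and $T_\alpha\cap\mathrm{Pref}(\{x\})$ is infinite for every $x\in F$. These tests are effective by Propositions 1 and 10. They succeed exactly for $F=\{x_1,\dots,x_m\}$.

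The set of words larger than $x_m$ is effectively regular, so we can compute an MCFG for $L'=\{z\in L:z>x_m\}$. By Proposition 4, $o(L)=\omega^\alpha\cdot m+o(L')$, and $L'$ has rank less than $\alpha$. We repeat the procedure on $L'$ unless it is empty. The ranks strictly decrease, so the procedure terminates and outputs the Cantor normal form of $o(L)$. ∎

The theorem does not carry over to grammars that can copy unbounded information.

**Proposition 13.** *It is undecidable whether a given indexed grammar generates a well-ordered language.*

*Proof.* Let $P,Q$ be polynomials in $\bar n=(n_1,\dots,n_l)$ with nonnegative integer coefficients. It is undecidable whether $P(\bar n)\le Q(\bar n)$ for all $\bar n\in\mathbb N^l$. This follows from the unsolvability of Hilbert's tenth problem [14], since an integer polynomial $R$ has no root in $\mathbb N^l$ exactly when $1\le R^2$ everywhere.

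With $0<1<a<b$, consider the language
$$\bigl\{\,1^{n_1}0\cdots1^{n_l}0\,(a^{P(\bar n)}b)^k\,a^{Q(\bar n)}b\;:\;\bar n\in\mathbb N^l,\ k\ge0\,\bigr\}.$$
It is effectively indexed. First push $n_i$ copies of an index $f_i$, for each $i$. For each monomial $M$ dividing a monomial of $P$, of $Q$ or of $n_1\cdots n_l$, use a nonterminal generating $a^{M(\bar n)}$. On popping $f_i$, it is rewritten according to the expansion of $M(\bar n+e_i)$ into monomials. The blocks $1^{n_i}$ are generated in the same way, and the $k$-fold repetition needs no stack operation.

The language is a well-ordered sum, over all $\bar n$, of the sets obtained by fixing $\bar n$. Such a set has type $\omega$ if $P(\bar n)\le Q(\bar n)$, and type $-\omega$ otherwise. So the language is well-ordered exactly when $P\le Q$ everywhere. ∎

## 8. Conclusion

We have shown that the ordinal represented by a context-free grammar, and more generally by a multiple context-free grammar, can be computed. Isomorphism of these ordinals is therefore decidable. Passing from words to tuples yields no new ordinals, and scattered languages of the larger class still have rank below $\omega^\omega$.

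We did not try to make the algorithms efficient. They translate MSO formulas into automata and use unbounded searches, so their complexity remains to be determined, already for context-free grammars. It would also be interesting to find the optimal bound on the rank in terms of the number of nonterminals and their dimensions.

Our argument says nothing about the ranks of scattered indexed languages. Their rays need not be ultimately periodic, and so there is no period $D$ whose violations would reveal the branching.
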